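\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\numberwithin{equation}{section}

\begin{document}

\title{On the Two--Step Theorems for Lorentz Geodesic Orbit Nilmanifolds}
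\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/H$ be a Lorentz geodesic orbit nilmanifold, where $G=N\rtimes H$ and $N$ is nilpotent. Chen, Wolf and Zhang bounded the nilpotency step of $N$ in two situations: when $[\n,\n]$ is nondegenerate, and when it is degenerate and $\Ad(H)$ is completely reducible on $\n$. We obtain both theorems, with their structural assertions, from one short lemma that holds in every signature: a vector orthogonal to $[\n,\n]$ and to a completely reducible $\Ad(H)$--submodule of $\n$ commutes with that submodule. Each theorem needs the lemma once. The first comes out in the sharp form due to Nikolayevsky and Wolf, so in both situations $N$ is at most $2$--step nilpotent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In a {\em geodesic orbit space} each geodesic is traced out by a one parameter group of isometries. Naturally reductive spaces and weakly symmetric spaces are the standard examples. For nilmanifolds the condition is very restrictive: Gordon \cite[Theorem 2.2]{G} showed that a nilpotent Lie group with a left invariant Riemannian geodesic orbit metric is at most $2$--step nilpotent.

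Chen, Wolf and Zhang \cite{CWZ} took up the Lorentz case, for $M=G/H$ with $G=N\rtimes H$ and $N$ nilpotent. They proved two theorems. If $[\n,\n]$ is nondegenerate, then $N$ is abelian, $2$--step or $4$--step nilpotent \cite[Theorem 4.2]{CWZ}. If $[\n,\n]$ is degenerate and $\Ad(H)$ is completely reducible on $\n$, then $N$ is at most $2$--step nilpotent \cite[Theorem 5.1]{CWZ}. Both proofs are matrix computations that use normal forms in the Lorentz algebra. Nikolayevsky and Wolf \cite[Theorem 2]{NW} then excluded the $4$--step case, by means of an Iwasawa decomposition and a rank analysis of the Jacobi identity. That approach was carried to signature $(n-2,2)$ in \cite{CNWZ}.

The simplest earlier proof that we know for the nondegenerate case is due to Chen, Zhang and Zhu \cite[Propositions 1 and 2, Lemma 1]{CZZ}. Write $\fv=[\n,\n]^\perp$. They first show that $\ad(\n)$ is skew symmetric on $[\n,\n]$, which settles the case of definite $[\n,\n]$. From this they derive an equation $[A+Y,X]=0$, solvable for $A\in\h$ when $X\in[\n,\n]$, $Y\in\fv$ and $X+Y$ is not null. For definite $\fv$ they then build a second inner product on $\n$ out of the truncated tensor algebra of $\fv$, and show by a density argument that $\ad(Y)|_{[\n,\n]}$ is skew symmetric for that one too. For the degenerate theorem we know of no proof besides the original.

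Here we deduce both results, restated as Theorems \ref{th1} and \ref{th2}, from Lemma \ref{key}. The idea is to look at the subspaces that $\ad(\fv)$ preserves, rather than at the inner products that it preserves. One polarization shows that $\ad(\fv)$ preserves every $\Ad(H)$--invariant subspace of $[\n,\n]$, and nilpotence then forces it to annihilate the irreducible ones. We do not need skew symmetry on $[\n,\n]$, the equation $[A+Y,X]=0$, a second inner product on $\n$, or any normal form. Null vectors and degenerate subspaces need no special treatment, and this is why the lemma covers the degenerate theorem as well.

Several ingredients have precedents. The identity \eqref{iso} is a familiar consequence of the Geodesic Lemma. Its case $\fu=\fv$ is the basis of Gordon's argument, and other cases occur in \cite{CWZ}. Particular instances of Lemma \ref{key}, for modules of dimension one or two, appear in the proofs of \cite[Theorem 5.1]{CWZ} and \cite[Theorem 1]{NW} and in \cite[Lemma 3]{CNWZ}. Tensor powers of a definite $\fv$ are used in \cite[Lemma 1]{CZZ}; we need only the square. The decomposition of $\n$ in Theorem \ref{th2} is that of \cite{CWZ}. Our contribution is the general lemma and the two short deductions from it.

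Section \ref{sec2} fixes the conventions and recalls the Geodesic Lemma. Section \ref{sec3} contains Lemma \ref{key} and the nondegenerate case, and Section \ref{sec4} contains the degenerate case.

\section{Geodesics in Pseudo-Riemannian Nilmanifolds}\label{sec2}

Throughout, $M=G/H$ is a connected pseudo--Riemannian homogeneous space, $G=N\rtimes H$, and $N$ is nilpotent. Thus $\g=\n+\h$, and we identify $\n$ with the tangent space at $x_0=1H$. It carries a nondegenerate inner product $\langle\cdot,\cdot\rangle$, and $\Ad(H)$ acts on it by isometric automorphisms. Orthocomplements are taken in $\n$, and we put
\[
\fv=[\n,\n]^\perp .
\]

\begin{defi}\label{def-go}
We call $M=G/H$ a {\em geodesic orbit nilmanifold} if each of its geodesics is, up to parametrization, an orbit of a one parameter subgroup of $G$. \hfill$\diamondsuit$
\end{defi}

The property is thus relative to $G$, as it is in the proofs of \cite{CWZ} and in \cite{NW}. Spaces that are naturally reductive with respect to $G$ have it. So do weakly symmetric spaces when $G$ is the identity component of the isometry group \cite[\S 4]{CW}. We use it in the following standard form, due to Kowalski and Vanhecke \cite{KV} for Riemannian metrics and proved in every signature by Du\v{s}ek and Kowalski \cite{DK}.

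\begin{proposition}[Geodesic Lemma]\label{geod}
Let $0\ne\xi\in\n$ and $\alpha\in\h$. The curve $t\mapsto\exp(t(\xi+\alpha))x_0$ is a geodesic for some parametrization if and only if there is $k\in\R$ with
\begin{equation}\label{go}
\langle[\xi+\alpha,\zeta],\xi\rangle=k\langle\zeta,\xi\rangle\quad\text{for all }\zeta\in\n .
\end{equation}
When $k=0$ the parameter $t$ is affine.
\end{proposition}

So on a geodesic orbit nilmanifold \eqref{go} has a solution $(\alpha,k)$ for every $\xi\in\n$.

We also use two pieces of elementary algebra. First, since $\n$ is nilpotent, any vector space complement to $[\n,\n]$ generates $\n$. An element that commutes with such a complement is therefore central.

Second, call a subspace of $\n$ {\em invariant} if $\Ad(H)$ preserves it. In that case $\ad(\h)$ preserves it too. Orthocomplements, sums, intersections and brackets of invariant subspaces are invariant. A finite dimensional $H$--module is {\em completely reducible} if it is a sum of irreducible submodules, or equivalently if every submodule has an invariant complement. This property passes to submodules and quotients, and it holds whenever $H$ preserves a definite inner product. The zero space counts as definite.

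\section{Lorentz Geodesic Orbit Nilmanifolds, I}\label{sec3}

The lemma on which both theorems rest makes no assumption on the signature.

\begin{lemma}\label{key}
Let $G/H$ be a geodesic orbit nilmanifold, and let $\fu\subset\n$ be an invariant subspace that is completely reducible. Then $[\fv\cap\fu^\perp,\fu]=0$.
\end{lemma}

\begin{proof}
Replacing $\fu$ by an irreducible summand only enlarges $\fp:=\fv\cap\fu^\perp$, so we may take $\fu$ irreducible. Let $\zeta\in\fu$ and $\xi\in\fu^\perp$. In \eqref{go} both $\zeta$ and $[\alpha,\zeta]$ lie in $\fu$, so they are orthogonal to $\xi$, and what remains is
\begin{equation}\label{iso}
\langle[\xi,\zeta],\xi\rangle=0 .
\end{equation}
Polarize this in $\xi$. For $\eta\in\fp$ and $\xi\in\fu^\perp$ we get
\[
\langle[\eta,\zeta],\xi\rangle=-\langle[\xi,\zeta],\eta\rangle=0,
\]
because $\eta\perp[\n,\n]$. Hence $[\fp,\fu]\subset\fu^{\perp\perp}=\fu$. Equality would put $\fu$ in every term of the lower central series of $\n$. So $[\fp,\fu]$ is a proper invariant subspace of $\fu$, and it is zero.
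\end{proof}

We apply this first when the derived algebra is nondegenerate.

\begin{theorem}\label{th1}
Let $M=G/H$ be a connected Lorentz geodesic orbit nilmanifold, with $G=N\rtimes H$ and $N$ nilpotent. If the metric is nondegenerate on $[\n,\n]$, then $\ad(x)|_{[\n,\n]}=0$ for every $x\in\n$. Thus $N$ is abelian or $2$--step nilpotent.
\end{theorem}

\begin{proof}
In the orthogonal direct sum $\n=\fv+[\n,\n]$ one summand is definite, since $\n$ is Lorentz. The invariant subspace $\fu=[\fv,\fv]$ is a submodule of $[\n,\n]$ and a quotient of $\fv\otimes\fv$. One of these two modules has an invariant definite inner product, so $\fu$ is completely reducible. As $\fv\subset\fu^\perp$, Lemma \ref{key} gives $[\fv,\fu]=0$.

Now $\fv$ generates $\n$. So $\fu$ is central, the subalgebra $\fv+\fu$ is all of $\n$, and $[\n,\n]=\fu$.
\end{proof}

\begin{remark}\label{rem-full}
Theorem \ref{th1} contains \cite[Theorem 4.2]{CWZ}. Besides the bound on the step, that theorem asserts a dichotomy: either $\ad(x)$ vanishes on $[\n,\n]$ for all $x\in\fv$, or these operators have a certain nonzero normal form. We have shown that the first alternative always holds. Nondegeneracy of $[\n,\n]$ is a hypothesis for the whole of that theorem, including its opening assertion. This is how it is announced in \cite{CWZ} and read in \cite[\S 3]{NW}, and Example \ref{ex} shows that it is necessary. \hfill$\diamondsuit$
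\end{remark}

\begin{remark}\label{rem-sig}
The signature served only to make $[\fv,\fv]$ completely reducible. So in any signature, if $[\n,\n]$ is nondegenerate and $[\fv,\fv]$ is completely reducible, then $N$ is at most $2$--step nilpotent. This includes Gordon's theorem, the case of definite $[\n,\n]$ in \cite[Theorem 1(a)]{NW}, and the case of definite $\fv$ in \cite[Proposition 2]{CZZ}. It also includes every case in which $[\n,\n]$ is nondegenerate and $\Ad(H)$ is completely reducible on it. Nondegeneracy alone does not suffice: see the $4$--step example of signature $(5,3)$ in \cite[\S 3]{CZZ}. \hfill$\diamondsuit$
\end{remark}

\section{Lorentz Geodesic Orbit Nilmanifolds, II}\label{sec4}

We turn to a degenerate derived algebra. The following is \cite[Theorem 5.1]{CWZ}, in the notation used there.

\begin{theorem}\label{th2}
Let $M=G/H$ be a connected Lorentz geodesic orbit nilmanifold, with $G=N\rtimes H$ and $N$ nilpotent. Assume that the metric is degenerate on $[\n,\n]$ and that $\Ad(H)$ is completely reducible on $\n$. Then $N$ is at most $2$--step nilpotent.

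More precisely, one can write $\n=[\n,\n]\oplus\fa$ as a vector space, and choose bases $\{e_1,\dots,e_{p+1}\}$ of $[\n,\n]$ and $\{v_0,\dots,v_s\}$ of $\fa$, so that the subspaces
\[
\fv_1=\Span(e_1,\dots,e_p),\qquad \fw=\Span(e_{p+1},v_0),\qquad \fv_2=\Span(v_1,\dots,v_s)
\]
satisfy the following conditions.
\begin{itemize}
\item[(1)] $\fv_1$ and $\fv_2$ are invariant and definite, of the same sign.
\item[(2)] The radicals of the metric on $[\n,\n]$ and on $\fa$ are the invariant lines $\R e_{p+1}$ and $\R v_0$, respectively.
\item[(3)] $\fw$ has signature $(1,1)$.
\item[(4)] $\n$ is the orthogonal direct sum of the invariant subspaces $\fv_1$, $\fw$ and $\fv_2$.
\item[(5)] $[\fa,[\n,\n]]=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Statements (1) through (4) are linear algebra. The radical $[\n,\n]\cap\fv$ is nonzero, invariant and totally isotropic, so it is an invariant null line $\R e$. By complete reducibility the hyperplane $e^\perp$ has an invariant complementary line. That line and $e$ span an invariant plane $\fw$ of signature $(1,1)$. As $\Ad(H)$ preserves one of the two null lines of $\fw$, it preserves the other, which we call $\R v_0$. The space $\fw^\perp$ is definite, and $e^\perp=\fw^\perp+\R e$. Since $e\in[\n,\n]\subset e^\perp$, we have
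\[
[\n,\n]=\fv_1+\R e,\quad\text{where }\fv_1=[\n,\n]\cap\fw^\perp .
\]
Let $\fv_2=\fw^\perp\cap\fv_1^\perp$ and $\fa=\R v_0+\fv_2$. Then $\fa$ is a complement to $[\n,\n]$, and (1) through (4) hold with $e_{p+1}=e$ and any bases of $\fv_1$ and $\fv_2$.

Now apply Lemma \ref{key} to the submodule $\fu=\fv_1+\fw=[\n,\n]+\R v_0$. Here $\fu^\perp=\fv_2\subset\fv$, so
\[
[\fv_2,v_0]=0\quad\text{and}\quad[\fv_2,[\n,\n]]=0 .
\]
By the first equation $v_0$ commutes with $\fa$, which generates $\n$, so $v_0$ is central. With the second equation this gives (5). Using once more that $\fa$ generates $\n$, we see that $[\n,\n]$ is central.
\end{proof}

Without complete reducibility the step is unbounded \cite[\S 5]{NW}. We close with a small example, built on the pattern of the double extensions given there, that explains our hypotheses.

\begin{exam}\label{ex}
Let $\n$ have basis $\{f,x,y,e\}$, where the nonzero brackets and inner products are given by
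\[
[f,x]=y,\quad [x,y]=e;\qquad \langle e,f\rangle=\langle x,x\rangle=\langle y,y\rangle=1 .
\]
It is Lorentz and $3$--step nilpotent. The formulas $Df=y$, $Dy=-e$, $Dx=De=0$ define a skew symmetric derivation. Let $N$ be the simply connected group of $\n$ and let $H=\exp(\R D)$. For $\xi=af+bx+cy+de$ and $\zeta=a'f+b'x+c'y+d'e$ we find
\[
\langle[\xi,\zeta],\xi\rangle=b(ac'-ca')=-b\langle D\zeta,\xi\rangle .
\]
So \eqref{go} holds with $\alpha=bD$ and $k=0$, and $(N\rtimes H)/H$ is a geodesic orbit nilmanifold. Here $[\n,\n]=\Span(y,e)$ is degenerate, and $H$ is not completely reducible on $\n$ because $D$ is nilpotent and nonzero. Thus nondegeneracy cannot be dropped from Theorem \ref{th1}, nor complete reducibility from Theorem \ref{th2}. Presenting the same manifold with $G=N$ and trivial isotropy shows that in Theorem \ref{th2} the geodesic orbit property must be taken relative to $G$. \hfill$\diamondsuit$
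\end{exam}

\begin{thebibliography}{CNWZ}

\bibitem[CNWZ]{CNWZ}
Z. Chen, Y. Nikolayevsky, J. A. Wolf and S. Zhang,
{\em Pseudo-Riemannian geodesic orbit nilmanifolds of signature $(n-2,2)$},
J. Geom. Anal. {\bf 34} (2024); arXiv:2307.07937.

\bibitem[CW]{CW}
Z. Chen and J. A. Wolf,
{\em Pseudo-Riemannian weakly symmetric manifolds},
Ann. Global Anal. Geom. {\bf 41} (2012), 381--390.

\bibitem[CWZ]{CWZ}
Z. Chen, J. A. Wolf and S. Zhang,
{\em On the geodesic orbit property for Lorentz manifolds},
J. Geom. Anal. {\bf 32} (2022); arXiv:2011.06054.
We follow the arXiv numbering; Theorems 4.2 and 5.1 are cited in \cite{NW} as Theorems 7 and 8.

\bibitem[CZZ]{CZZ}
Z. Chen, S. Zhang and Y. Zhu,
{\em Pseudo-Riemannian geodesic orbit nilmanifolds of signature $(n-3,3)$},
arXiv:2609.25142 (2026).

\bibitem[DK]{DK}
Z. Du\v{s}ek and O. Kowalski,
{\em Light-like homogeneous geodesics and the geodesic lemma for any signature},
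Publ. Math. Debrecen {\bf 71} (2007), 245--252.

\bibitem[G]{G}
C. S. Gordon,
{\em Homogeneous Riemannian manifolds whose geodesics are orbits},
in Topics in Geometry, Progr. Nonlinear Differential Equations Appl. {\bf 20},
Birkh\"auser, 1996, 155--174.

\bibitem[KV]{KV}
O. Kowalski and L. Vanhecke,
{\em Riemannian manifolds with homogeneous geodesics},
Boll. Un. Mat. Ital. B (7) {\bf 5} (1991), 189--246.

\bibitem[NW]{NW}
Y. Nikolayevsky and J. A. Wolf,
{\em The structure of geodesic orbit Lorentz nilmanifolds},
J. Geom. Anal. {\bf 33} (2023); arXiv:2208.11256.

\end{thebibliography}

\end{document}
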